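\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry,url}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\op}{\diamond}
\newcommand{\W}[1]{\mathrm{W}#1}
\newcommand{\To}{\Rightarrow}
\newcommand{\lto}{\rightsquigarrow}
\newcommand{\F}{\mathbb{F}}
\numberwithin{equation}{section}

\title[Shortest single axioms for Boolean algebra]{Shortest Single Axioms for Boolean Algebra: Settling Ten of the Fourteen Open Candidates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A shortest single axiom for Boolean algebra in the Sheffer stroke has fifteen symbols. In 2002, McCune, Veroff, Fitelson, Harris, Feist and Wos listed sixteen laws of this length whose status they could not decide. Two were shown to be axioms in 2003, leaving fourteen. We prove that ten of these fourteen are not axioms, using linear models, a greedily constructed digraph, and operations on words. Hence, up to symmetry, there are at least four and at most eight shortest single axioms. All the constructions are verified by hand. Four candidates remain undecided.
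\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is concerned with the problem, left open in \cite{mccune}, of deciding which equations of minimum length axiomatize Boolean algebra on their own. We answer it for ten of the fourteen equations that were still in question.

\subsection{Magmas and single axioms}

A \emph{magma} is a set with a binary operation $\op$. Inside a law we write the operation as juxtaposition. Sheffer \cite{sheffer} showed that a Boolean algebra can be described as a magma by means of the stroke $x\op y=\neg(x\wedge y)$. A law is a \emph{single axiom} if its models are exactly the magmas that arise in this way. The stroke is commutative, so a law with a noncommutative model is not a single axiom.

The \emph{length} of a law counts the occurrences of variables, of the operation, and of the equality sign. Renaming variables, exchanging the two sides, and reversing all products each take single axioms to single axioms. We count laws up to these symmetries.

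\subsection{The candidate laws}

Wolfram \cite[pp.~808--811, 1174]{wolfram} isolated $25$ candidates of length $15$ by a computer search. Up to symmetry, each has the form
\begin{equation}\label{shape}
A\,(xw)\simeq x,\qquad w\in\{yz,\ zy\}.
\end{equation}
We call them $\W1,\dots,\W{25}$, in the order of his list; see Table~\ref{laws}.

\begin{table}[ht]
\centering
\caption{The candidates \eqref{shape}. A number, or $\infty$, gives the size of a noncommutative model. The cases settled here are in boldface.}\label{laws}
\begin{tabular}{lllll}
\toprule
$A$ & \multicolumn{2}{l}{$w=yz$} & \multicolumn{2}{l}{$w=zy$}\\
\midrule
$y(y(xx))$ & W1 & 6 & \textbf{W2} & $\boldsymbol\infty$\\
$y(y(xy))$ & W3 & 6 & W4 & axiom\\
$y(y(xz))$ & & & W5 & open\\
$y(y(yx))$ & \textbf{W6} & $\boldsymbol\infty$ & W7 & open\\
$y(y(zx))$ & W8 & axiom & &\\
$y((xy)y)$ & W9 & open & W10 & axiom\\
$y((xz)y)$ & & & W11 & 5\\
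$((yx)y)y$ & \textbf{W20} & $\boldsymbol\infty$ & \textbf{W12} & $\boldsymbol\infty$\\
$((zx)y)y$ & \textbf{W19} & \textbf{16} & \textbf{W13} & \textbf{11}\\
$(y(xx))y$ & W21 & 6 & \textbf{W14} & $\boldsymbol\infty$\\
$(y(yx))y$ & \textbf{W23} & $\boldsymbol\infty$ & \textbf{W15} & $\boldsymbol\infty$\\
$(y(zx))y$ & \textbf{W22} & \textbf{9} & W16 & 8\\
$(y(xy))y$ & W25 & 6 & W17 & axiom\\
$(y(xz))y$ & W24 & open & W18 & 5\\
\bottomrule
\end{tabular}
\end{table}

McCune, Veroff, Fitelson, Harris, Feist and Wos \cite{mccune} proved that $\W{10}$ and $\W{17}$ are single axioms, and that there is no shorter one. They eliminated seven of the other candidates. They also showed that any further single axiom of length $15$ must be one of the remaining sixteen, which they named $C_1,\dots,C_{16}$ and left open. In 2003 Hillenbrand reported that the prover \emph{Waldmeister} had shown $C_2=\W4$ and $C_5=\W8$ to be single axioms \cite{mccune-web}. Veroff later confirmed this with \emph{Prover9} \cite{veroff}. To our knowledge, none of the other fourteen has been decided since.

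\subsection{Outcomes}

Our main result is the following.

\begin{theorem}\label{main}
Each of the ten laws
\[
\W2,\ \W6,\ \W{12},\ \W{13},\ \W{14},\ \W{15},\ \W{19},\ \W{20},\ \W{22},\ \W{23}
\]
has a noncommutative model. In particular, none of them is a single axiom for Boolean algebra.
\end{theorem}

Together with the results just quoted, this lowers the upper bound on the number of shortest single axioms from eighteen to eight.

\begin{corollary}
Up to symmetry, every shortest single axiom in the Sheffer stroke is one of the known axioms $\W4,\W8,\W{10},\W{17}$, or one of $\W5,\W7,\W9,\W{24}$.
\end{corollary}

We have not decided the last four laws, so the classification is not complete. The corollary depends on the computer enumeration in \cite{mccune}. The proof of Theorem~\ref{main} is self-contained, and has three parts.
\begin{itemize}
\item \textbf{Linear models} over finite fields handle $\W{13}$, $\W{19}$ and $\W{22}$. See Proposition~\ref{linear}.
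\item A \textbf{greedy construction} of a digraph handles $\W6$. See Proposition~\ref{w6}.
\item \textbf{Syntactic models}, whose elements are words, handle the other six laws. See Propositions~\ref{five}, \ref{w2} and~\ref{w14}.
\end{itemize}

Linear, twisted and greedy models were used systematically to separate magma laws in the Equational Theories Project \cite[\S5]{etp}. Reading a product as the midpoint of a path of length two goes back to the theory of central groupoids \cite{evans,knuth}. The refinement in which only certain ``good'' paths count comes from the treatment of weak central groupoids in the blueprint accompanying \cite{etp}. Infinite models on words have recently been extracted from saturations \cite{janota,xie} and produced by a dedicated search \cite{zhao}.

\section{Notation and preliminaries}\label{notation}

Let $T$ be the free magma on two letters, with its product written as juxtaposition. Its elements are \emph{words}, and a \emph{subword} means a subterm. We write $|a|$ for the number of occurrences of letters in $a$. The left and right factors of a product are $\ell(ab)=a$ and $r(ab)=b$. A \emph{square} is a word $a'=aa$; thus $a''=a'a'$.

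Given a relation $R\subseteq T^3$, put
\[
a*b=\{ab\}\cup\{x:(a,b,x)\in R\}.
\]
We call $R$ \emph{single-valued} if for each $a,b$ there is at most one $x$ with $(a,b,x)\in R$. In that case we define $a\op b$ to be this $x$ if it exists, and $ab$ otherwise. Thus $a\op b\in a*b$ always.

Each of our relations $R$ comes with a binary relation $\To$ such that $(p,q,x)\in R$ implies $p\To x$. Consequently
\begin{equation}\label{basic}
q\in x*w\quad\text{implies}\quad q=xw\ \text{ or }\ x\To q.
\end{equation}
We write $I(p)=\{x:p\To x\}$, and call $p$ \emph{active} if $I(p)$ is nonempty. The two letters will always be inactive. They therefore do not commute under $\op$, and $(T,\op)$ is noncommutative.

\section{Counterexample constructions}

\subsection{Small magmas}

For completeness, we first give noncommutative models of the seven laws that had already been eliminated. No novelty is claimed for these cases.

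On $\F_5$, take $x\op y=2y-x$. In both $\W{11}$ and $\W{18}$, the word $A$ evaluates to $2x+3y-4z$, and $x(zy)$ evaluates to $-x+4y-2z$. The product of these is $x$.

On $\{0,1\}^{\mathbb Z/3\mathbb Z}$, take $(x\op y)_i=1-x_{i+1}y_{i-1}$, a twist of the stroke as in \cite[\S5.4]{etp}. Coordinate $i$ of $\W{16}$ is then the Boolean identity $\W{16}$ evaluated at $(x_i,y_i,z_{i-1})$.

Finally, glue two four-element Boolean algebras along $0$ and $1$. Let $x\op y$ be the stroke if $x,y$ lie in a common copy, and $\neg x$ otherwise. For $y\ne1$ we have $y\op z\in\{y\op0,y\op1\}$. Consider any of $\W1,\W3,\W{21},\W{25}$. If $y\neq 1$ and $x,y$ lie in a common copy, the law reduces to a Boolean identity. If $y=1$, it reads $\neg x\op(x\op w)=x$, which holds. Otherwise $A$ evaluates to $1$ and $x(yz)$ to $\neg x$, and the law holds again.

\subsection{Linear models}

\begin{proposition}\label{linear}
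The laws $\W{13}$, $\W{19}$ and $\W{22}$ have noncommutative models of sizes $11$, $16$ and $9$ respectively.
\end{proposition}

\begin{proof}
On a field, put $x\op y=ax+by$. The coefficients of $x,y,z$ on the left-hand sides of the laws are
\[
\begin{array}{llll}
\W{13}: & a^3b+ab, & a^2b+ab+b^3, & a^4+ab^2;\\
\W{19}: & a^3b+ab, & ab(1+a+b), & a^4+b^3;\\
\W{22}: & a^2b^2+ab,\quad & a(a^2+b+b^2),\quad & b(a^3+b^2).
\end{array}
\]
We need these to equal $1,0,0$, with $a\ne b$. For $\W{13}$, take $a=8$ and $b=4$ in $\F_{11}$. For $\W{19}$, take $a\in\F_{16}$ with $a^4+a^3+a^2+a+1=0$, and $b=1+a$. For $\W{22}$, take $a\in\F_9$ with $a^2=-1$, and $b=1-a$; here $b^2=a$ and $ab=1+a$. Substitution gives $1,0,0$ in each case.
\end{proof}

\subsection{A greedy construction}

The law $\W6$ follows at once from the two laws in the next statement.

\begin{proposition}[$\W6$ is not an axiom]\label{w6}
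There is a noncommutative magma satisfying
\[
(yx)(x(yz))\simeq x\qquad\text{and}\qquad y(y(yx))\simeq yx.
\]
\end{proposition}

We build a digraph without loops, writing $a\to b$ for an edge. A pair of opposite edges is a \emph{link}, and an edge with no opposite is an \emph{arrow}. Adjacency, triangles, cycles and chords refer to the underlying undirected graph. A \emph{corner} from $p$ to $q$ is a triple $(p,x,q)$ with $p\to x\to q$; we allow $p=q$.

Start with two isolated vertices, and use the following moves.
\begin{itemize}
\item[(M1)] If $x$ has no partner, add a vertex $\bar x$ and then a vertex $e$, and make $\{x,\bar x,e\}$ a triangle of links. Declare $x$ and $\bar x$ to be each other's \emph{partners}.
\item[(M2)] If an arrow $a\to b$ lies in no directed triangle, add a vertex $k$ and arrows $b\to k\to a$. We call $\{a,b,k\}$ an \emph{arrow triangle}.
\item[(M3)] If an arrow $a\to b$ lies in no cone, add a vertex $j$ and then a vertex $i$. Add an arrow $a\to j$, and make $\{b,j,i\}$ a triangle of links. We call $\{a,b,j\}$ a \emph{cone} with \emph{apex} $a$.
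\item[(M4)] If $a,b$ are distinct and nonadjacent, and there is no good corner from $a$ to $b$, add a vertex $p$ and arrows $a\to p\to b$.
\end{itemize}
Goodness is defined as follows. An edge is \emph{soft} if it belongs to a link or is an arrow added by (M3). A corner $(p,x,q)$ is \emph{bad} if
\begin{itemize}
\item[(B1)] both its edges are soft, $p$ and $q$ are not adjacent, and neither of them is the partner of $x$; or
\item[(B2)] it is the corner $(a,b,i)$ of some move (M3).
\end{itemize}
All other corners are \emph{good}. In particular, the corner $(a,p,b)$ of (M4) is good, and the corner $(a,j,i)$ of (M3) is bad by (B1).

No move joins two existing vertices or makes them partners, so the status of a corner never changes. Each stage is finite. We can therefore schedule the moves so that every move that becomes available is eventually made or ceases to be available. Let $G$ be the union of the stages, with its vertices ordered by age.

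Every vertex has at most two older neighbours. If it has two, they are adjacent unless the vertex was added by (M4). The following facts are immediate from this and from the form of the moves.
\begin{itemize}
\item[(G1)] Every triangle is a link triangle, an arrow triangle or a cone. Each arrow lies in exactly one arrow triangle and exactly one cone. Each link lies in exactly one link triangle.
\item[(G2)] A link triangle shares an edge with at most one other triangle. If it shares one, it comes from (M3) and contains no pair of partners.
\item[(G3)] If $a\to b$, $a\to c$, and $b,c$ are adjacent, then $b,c$ are linked.
\item[(G4)] Every cone contains a soft arrow. In an arrow triangle, the two arrows at the newest vertex were added by (M2).
\item[(G5)] In a chordless cycle of length at least four, the newest vertex was added by (M4). The two edges of the cycle at that vertex are the arrows of that move, one entering and one leaving.
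\end{itemize}

\begin{lemma}\label{unique}
For all vertices $a,c$ of $G$, there is exactly one good corner from $a$ to $c$.
\end{lemma}

\begin{proof}
A corner $(a,x,a)$ is good precisely when $x$ is the partner of $a$.

If $a,c$ are adjacent, every corner from $a$ to $c$ is good, and by (G1) there is exactly one. It lies in the cone if $a\to c$ is an arrow, in the arrow triangle if $c\to a$ is an arrow, and in the link triangle otherwise.

Let $a,c$ be distinct and nonadjacent. A good corner exists by (M4). Suppose that $(a,x,c)$ and $(a,y,c)$ are distinct corners. If $x,y$ are not adjacent, (G5) shows that the newer of them was added by (M4) for the pair $(a,c)$, so the other corner is bad. If $x,y$ are adjacent, they are linked by (G3). The vertex $c$ is not an apex over this link, so $\{x,y,c\}$ is a link triangle and $\{a,x,y\}$ is a cone. The two corners are then the corners $(a,b,i)$ and $(a,j,i)$ of a move (M3), and both are bad.
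\end{proof}

\begin{lemma}\label{pentagon}
If $(y,p,x)$ and $(x,q,w)$ are good and $y\to w$, then $(p,x,q)$ is good.
\end{lemma}

\begin{proof}
Suppose that $(p,x,q)$ is bad. In both (B1) and (B2), the edge $x\to q$ is soft, $p$ and $q$ are not adjacent, and neither of them is the partner of $x$.

\emph{Step 1: the five vertices are distinct.} If $y=x$ or $w=x$, goodness makes $p$ or $q$ the partner of $x$. If $y=q$ or $w=p$, then $p,q$ are adjacent. As there are no loops, only $p=q$ remains to be excluded.

In that case $p$ is linked to $x$, and also to $w$ by (G3). Since $(x,p,w)$ is good, $w$ is adjacent to $x$ or is the partner of $p$. If $w$ is adjacent to $x$, then $\{p,w,x\}$ is a link triangle and $\{y,p,w\}$ is a cone. Then $(y,p,x)$ has the form $(a,b,i)$ or $(a,j,i)$, and is bad. If $w$ is the partner of $p$, then by (G2) the triangle $\{y,p,w\}$ is a link triangle that shares no edge with another triangle. So $y,x$ are not adjacent, and $(y,p,x)$ is bad by (B1). Both conclusions contradict the hypothesis.

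Thus $y,p,x,q,w$ is a $5$-cycle, and its only possible chords are $xw$, $pw$, $yq$ and $yx$. We shall use the following observation.
\begin{itemize}
\item[$(\ast)$] If a chordless cycle of length at least four passes through $p,x,q$, then none of these three is its newest vertex.
\end{itemize}
For $x$ and $q$ this follows from (G5), as $x\to q$ is soft. For $p$, either $p\to x$ is soft, or we are in case (B2) and $q$ is newer than $p$.

\emph{Step 2: $x,w$ are not adjacent.} Suppose that they are. In case (B2) we have $(p,x,q)=(a,b,i)$, and the only triangle containing $b,i$ is $\{b,j,i\}$. So $w=j$. Then $y\to a$ and $y\to j$, contrary to (G3).

In case (B1), consider the cycle $y,p,x,w$. Suppose first that it is chordless. Its newest vertex is not $p$ or $x$, since $p\to x$ is soft. It is not $y$, since $y\to p$ and $y\to w$. So it is $w$, and $w\to x$ was added by (M4). The arrow triangle $\{x,q,w\}$ then contains both this arrow and a soft one, contrary to (G4).

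If $pw$ is a chord, it is a link by (G3). As $p\to x$, the vertex $x$ is not an apex over it, so $\{p,w,x\}$ is a link triangle. This triangle shares edges with both $\{y,p,w\}$ and $\{x,q,w\}$, contrary to (G2).

If $yx$ is a chord, then $\{y,x,w\}$ shares edges with both $\{y,p,x\}$ and $\{x,q,w\}$, so it is not a link triangle. If it is an arrow triangle, then $y\to w\to x\to y$, and $\{y,p,x\}$ is a second arrow triangle on $x\to y$. If it is a cone, its apex is $y$ or $x$, because $y\to w$. Then $\{y,p,x\}$ is a second cone on $y\to x$, or $\{x,q,w\}$ is a second cone on $x\to w$, respectively. Each case contradicts (G1).

\emph{Step 3: $p,w$ are not adjacent.} Otherwise they are linked by (G3), and the cycle $p,x,q,w$ is chordless. By $(\ast)$ its newest vertex is $w$, and the link contradicts (G5).

\emph{Step 4: $y,q$ are adjacent.} Suppose not. If $y,x$ are not adjacent either, the $5$-cycle is chordless. By $(\ast)$ its newest vertex is $y$ or $w$. This contradicts (G5), since two edges of the cycle leave $y$ and two enter $w$.

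If $y,x$ are adjacent, the cycle $y,x,q,w$ is chordless. By (G5) its newest vertex must be $y$, and $x\to y$ was added by (M4). Then $\{x,y,p\}$ is an arrow triangle. By (G4), $p$ is newer than $y$ and $p\to x$ is not soft. We are therefore in case (B2), so $q$ is newer than $p$, and hence newer than $y$. This is a contradiction.

\emph{Step 5: $(x,q,w)$ is bad.} By Step 2 and (B1), it suffices to show that $q\to w$ is soft and that $w$ is not the partner of $q$. The triangle $\{y,q,w\}$ is not an arrow triangle, since two of its edges enter $w$. So if $q\to y$ is an arrow that is not soft, this triangle is a cone with apex $q$. Then $q\to w$ is a soft arrow by (G4), and we are done.

If $y,x$ are not adjacent, this situation does occur, by $(\ast)$ and (G5) applied to the cycle $y,p,x,q$. If they are adjacent, then $\{y,x,q\}$ shares edges with two other triangles, so it is an arrow triangle or a cone. If it is an arrow triangle, then $q\to y$ is not soft by (G4), and we are done again. If it is a cone, then $\{y,q,w\}$ is a link triangle, as no edge lies in two cones. So $q\to w$ is soft, and $q,w$ are not partners by (G2).

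Step 5 contradicts the hypothesis, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{w6}]
Using Lemma~\ref{unique}, let $a\op c$ be the middle vertex of the good corner from $a$ to $c$. For $w=y\op z$ we have $y\to w$, so Lemma~\ref{pentagon} gives $(y\op x)\op(x\op w)=x$.

Next put $p=y\op x$ and $j=y\op p$. Then $y\to p$ and $y\to j\to p$, so $p\to j$ by (G3). The corner $(y,p,j)$ is good because its ends are adjacent. Hence $y\op j=p$, which is the second law.

Finally, $G$ contains an arrow $a\to b$, since the two initial vertices can only become connected through (M4). We have $a\to a\op b$, whereas $b\op a\to a$ is an arrow. So $a\op b\ne b\op a$.
\end{proof}

\section{Syntactic models}

We now use the notation of Section~\ref{notation}. In each subsection, $\To$ and $R$ are the least relations closed under the stated rules, so we may argue by induction on derivations.

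\subsection{Two stronger laws}

For four of the candidates, we can replace $w$ in \eqref{shape} by a free variable. The resulting laws have five operations. Infinite models for a number of laws of that size were recently obtained in \cite{xie,zhao}, and we claim no priority for these two auxiliary laws themselves.

\begin{proposition}\label{five}
Each of the laws
\[
((y(yx))y)(xz)\simeq x\qquad\text{and}\qquad(((yx)y)y)(xz)\simeq x
\]
has a noncommutative model. Hence so do $\W{15},\W{23}$ and $\W{12},\W{20}$.
\end{proposition}

We treat the two laws together. Define the \emph{bracket} $[y,m]$ to be $(ym)y$ for the first law, and $(my)y$ for the second. Its left factor determines both $y$ and the \emph{key} $m$. In this subsection, write $a\to b$ if $a=\ell(b)$ or $a\To b$. The rules are
\[
[y,m]\To x\ \text{ if } m\in y*x,\qquad\qquad (p,q,x)\in R\ \text{ if } p\To x\to q.
\]
By \eqref{basic}, $m\in y*x$ implies $y\to m$.

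Let $h(u)=|\ell(u)|$, with $h=0$ on letters. Then
\begin{equation}\label{height}
[y,m]\To x\quad\text{implies}\quad h(x)\le|m|<h([y,m]).
\end{equation}
Indeed, $m=yx$, or $m=\ell(x)$, or $m\To x$; in the last case $h(x)<h(m)$ by induction. Thus $h$ decreases strictly along $\To$, and $a\to a$ never holds.

In particular $y\To yx$ is impossible, so an active word $p=[y,m]$ is of exactly one of two kinds. It is \emph{plain} if $m=yx$ for some $x$, and then $I(p)=\{x\}$. It is \emph{special} if $y\To m$, and then $I(p)=\{mz:z\in T\}\cup I(m)$.

For special $p$, let $m_1$ be its key, and let $m_{i+1}$ be the key of $m_i$ for as long as $m_i$ is special. The lengths decrease, so we reach a word $m_k$ that is not special. Then
\begin{equation}\label{chain}
I(p)=\{m_iz:1\le i\le k,\ z\in T\}\cup I(m_k),
\end{equation}
where $I(m_k)$ is empty or consists of one proper subword of $m_k$.

\begin{lemma}\label{brackets}
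\leavevmode
\begin{itemize}
\item[(i)] No set $I(p)$ contains both a word $u$ and a word $uz$.
\item[(ii)] If $y\to m$, then the left factor of $[y,m]$ is inactive.
\item[(iii)] If $u,v\in I(p)$ are distinct and $u$ is active, then $v$ is inactive and $h(u)\le h(v)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Otherwise $p$ is special, and \eqref{chain} applies. An element of $I(m_k)$ is the shortest element of $I(p)$, so $uz\notin I(m_k)$, and $u=m_i$ for some $i$. Since $m_i\in I(p)$, comparing lengths gives $\ell(m_i)=m_j$ for some $j>i$. But $m_i$ is then a bracket with key $m_{i+1}$, so $h(m_i)>|m_{i+1}|\ge|m_j|$, a contradiction.

(ii) For the first law, suppose that $ym$ is active. Then $ym=[m,s]$ for some $s$, so $y=ms$. As $m$ is shorter than $y$, the relation $y\to m$ means $y\To m$. So $y=[s,n]$ with $m=sn$ and $n\in s*m$. As $n$ is shorter than $m$, we have $s\To n\to m$. Now $h(n)<h(s)<h(m)$ excludes $n\To m$. Hence $n=\ell(m)=s$, which is impossible.

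For the second law, suppose that $my$ is active. Then $my=[y,s]$, where $m=sy$ and $y\to s$. Since $s\ne y$, the relation $y\to m$ means $y\To m$. So $|s|=h(m)<|y|$, and $y\to s$ means $y\To s$. This contradicts (i).

(iii) Again \eqref{chain} applies. By (ii), every word $m_iz$ is inactive when $m_i$ is active. So either $m_k$ is plain and $u$ is the element of $I(m_k)$, or $m_k$ is inactive and $u$ is the unique bracket with left factor $m_k$. In both cases $v$ is an inactive word $m_iz$, and $h(u)\le|m_k|\le h(v)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{five}]
Suppose that $u,v\in I(p)$ are distinct, with $u\to q$ and $v\to q$. They are not both $\ell(q)$, so we may assume $u\To q$. By Lemma~\ref{brackets}(iii), $v=\ell(q)$ and $h(q)=|v|>h(u)$, contrary to \eqref{height}. Thus $R$ is single-valued.

Let $m=y\op x$, so that $m=yx$ or $y\To m$. For the first law, we claim that $y\op m=ym$. Otherwise $y\To u\to m$ for some $u$. If $y\To m$, this contradicts Lemma~\ref{brackets}(i) when $u=\ell(m)$, and Lemma~\ref{brackets}(iii) when $u\To m$. If $m=yx$, then $h(u)<h(m)$ forces $u=\ell(m)=y$, which is impossible.

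For the second law, we claim that $m\op y=my$. Otherwise $m\To u\to y$ for some $u$. If $y\To m$, then $h(u)<h(m)<h(y)$, so $u=\ell(y)$. Writing $y=[t,s]$, we get $u=st$ and $h(m)\le|s|=h(u)$, a contradiction. If $m=yx$, then $m=[x,s]$ with $y=sx$ and $s\in x*u$. Here $h(u)\le|s|=h(y)$ forces $u=\ell(y)=s$. But $s\in x*s$ would require $s\to s$.

By these claims and Lemma~\ref{brackets}(ii), the left factor of either law evaluates to $[y,m]$. Since $[y,m]\To x\to x\op z$, the law holds.
\end{proof}

\subsection{The law W2}\label{sec-w2}

For the two remaining laws we must keep track of the right factor $y$ of $w=zy$. Write
\[
w\lto y\quad\text{if}\quad r(w)=y,\ \text{ or }\ w=\ell(y),\ \text{ or }\ w\To y.
\]
Each product $p$ will be assigned a \emph{parameter} $\pi(p)\in T$. In this subsection and the next, the rule for $R$ is
\begin{equation}\label{ruleR}
(p,q,x)\in R\quad\text{if}\quad p\To x\ \text{ and }\ q\in x*w\text{ for some }w\lto\pi(p).
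\end{equation}
For $\W2$, we take $\pi(p)=\ell(p)$ and the rule
\begin{equation}\label{rule2}
ym\To x\quad\text{if}\quad m\in y*x'.
\end{equation}

The following facts use only \eqref{basic} and \eqref{ruleR}.
\begin{itemize}
\item[(F1)] If $w\in z*y$, then $w\lto y$.
\item[(F2)] If $m\in y*x'$, then either $m=yx'$, or else $y\To m$ and one of $m=x$, $m\To x'$ holds.
\end{itemize}
By (F2) and induction, $m\in y*x'$ implies that $x$ is a subword of $m$. So $p\To x$ implies that $x$ is a subword of $r(p)$. Since $\To$ decreases length, we get two more facts.
\begin{itemize}
\item[(F3)] If $w\lto y$, then $|w|>|y|$ or $w=\ell(y)$.
\item[(F4)] If $(y,m',m)\in R$, then $m\lto\pi(y)$, since $m'\in m*w$ forces $w=m$.
\end{itemize}

\begin{lemma}\label{two}
\leavevmode
\begin{itemize}
\item[(i)] If $I(p)$ has more than one element, then $p=tn$ and $I(p)=\{n,u\}$, where $t\To n\To u'$, $n\lto\ell(t)$ and $(t,u',n)\in R$.
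\item[(ii)] If $n\To u'$ and $n\To q$ with $q\ne u'$, then $q=r(n)$ and $q\To u''$.
\end{itemize}
\end{lemma}

\begin{proof}
Squares are inactive, because $a\in a*x'$ is impossible by \eqref{basic}. Let $p=tn$ be active. If $n=tx'$, then $I(p)=\{x\}$. Otherwise $t\To n$, and (F2) gives
\[
I(p)\subseteq\{n\}\cup\{u:n\To u'\}.
\]
It follows by induction on length that $I(p)$ contains at most one square. Indeed, the second set has at most one element by the induction hypothesis, and it is empty if $n$ is a square. Together with (F4), this proves (i).

For (ii), apply (i) to $I(n)$. Its longer element $r(n)$ is active, and so is not the square $u'$.
\end{proof}

\begin{proposition}[$\W2$ is not an axiom]\label{w2}
The relation $R$ is single-valued, and $(T,\op)$ satisfies $(y(y(xx)))(x(zy))\simeq x$.
\end{proposition}

\begin{proof}
\emph{Step 1: $R$ is single-valued.} Otherwise, in the notation of Lemma~\ref{two}(i), some word $q$ lies in both $n*v$ and $u*w$, where $v,w\lto t$. Since $u$ is shorter than $n$, \eqref{basic} excludes $q=nv$. So $n\To q$. By Lemma~\ref{two}(ii), either $q=u'$ or $|q|>4|u|$. In particular $q=uw$.

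Now $|w|<|n|<|t|$, so $w=\ell(t)$ by (F3), and therefore $n\lto w$. The word $w$ is a proper subword of $q$, and hence of $r(n)$. So $n\lto w$ means $n\To w$, and Lemma~\ref{two}(ii) gives $w=u'$. Then $|q|=3|u|$, a contradiction.

\emph{Step 2: $x\op x=x'$.} Suppose that $(x,x,v)\in R$. As $v$ is shorter than $x$, we have $x=vw$ with $w\lto v$. From $x\To v$ we get $w\in v*v'$. Since $v$ is a subword of $w$, this forces $w=vv'$. Then $w\lto v$ can only mean $w\To v$, that is, $v'\in v*v'$. This is impossible by \eqref{basic}.

\emph{Step 3: if $m\in y*x'$, then $y\op m=ym$.} Suppose that $(y,m,e)\in R$. Thus $y\To e$ and $m\in e*w$ for some $w\lto\ell(y)$. By \eqref{basic}, $m\ne e$ and $m\ne yx'$. Hence $m,e$ are distinct elements of $I(y)$. Write $y=tn$ and $\{m,e\}=\{n,u\}$ as in Lemma~\ref{two}(i).

If $m=u$, then $n\To u$, contrary to Lemma~\ref{two}(ii). So $m=n=uw$, and $w=\ell(t)$ by (F3). From $n\To u'$ we get $w\in u*u''$. Since $u'$ is a subword of $w$, this forces $w=uu''$.

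As $(t,u',n)\in R$, there is a word $v\lto w$ with $(n,v,u')\in R$. The square $u'$ is inactive, so $v=u's$ for some $s\lto u$. We have $v\ne\ell(w)$. If $r(v)=w$, then $s=uu''$. If $v\To w$, then $s\in u'*w'$, so $s=u'w'$. In both cases $r(s)$ is a square longer than $u'$. Therefore $s\lto u$ must mean $s\To u$, that is, $r(s)\in\ell(s)*u'$. By \eqref{basic}, this gives $u''=uu'$ or $w'=u'u'$, and both are false.

\emph{Step 4: the law holds.} Put $m=y\op x'$. By Steps 2 and 3, the left factor of the law evaluates to $p=ym$. We have $p\To x$ and $\pi(p)=y$. By (F1) and \eqref{ruleR}, $p\op(x\op(z\op y))=x$.
\end{proof}

\subsection{The law W14}

We keep the definition of $\lto$ and the rule \eqref{ruleR}, and replace \eqref{rule2} by the rules
\[
my\To x\ \text{ if } m\in y*x',\qquad\qquad x'\To x.
\]
The parameter is now $\pi(p)=pp'$ if $p$ is a square, and $\pi(p)=r(p)$ otherwise. As in Section~\ref{sec-w2}, $m\in y*x'$ implies that $x$ is a subword of $m$. So $p\To x$ now implies that $x$ is a subword of $\ell(p)$, and (F1)--(F4) remain valid.

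Comparing the lengths of the two factors, we see that an active word $p$ is of exactly one of three kinds:
\begin{itemize}
\item a square $x'$, with $I(p)=\{x\}$;
\item a \emph{plain} word $(yx')y$, with $I(p)=\{x\}$;
\item a \emph{special} word $my$, with $y\To m$ and $I(p)\subseteq\{m\}\cup\{x:m\To x'\}$.
\end{itemize}

\begin{lemma}\label{fourteen}
\leavevmode
\begin{itemize}
\item[(i)] If $a,b\in I(p)$ are distinct and $|a|\ge|b|$, then $a\To b'$. Moreover, $a=\ell(p)$ or $a=b''$.
\item[(ii)] Every word $aa'$ is inactive.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The word $p=my$ is special, and we use induction on its length. If one of $a,b$ is $m$, then it is $a$, and $a\To b'$. Otherwise $a',b'\in I(m)$, so $a'\To b''$ by induction. This means that $a=b''$, and $b''\To b'$.

(ii) Suppose that $aa'\To x$. Then $aa'$ is special, so $(a',x',a)\in R$. Put $d=\pi(a')=a'a''$. We have $x'\in a*w$ for some $w\lto d$, and $|w|\ge2|a|$ by (F3). Since $|x|\le|a|$, we have $x'\ne aw$, and so $(a,w,x')\in R$. Thus $x'$ is shorter than $a$, and $w=x's$ for some $s\lto\pi(a)$.

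As $\ell(w)$ is shorter than $a$, neither $w=\ell(d)$ nor $w\To d$ is possible. Hence $s=d$, and $d\lto\pi(a)$. Since $|\pi(a)|\le3|a|<|r(d)|$, this means $d\To\pi(a)$. Then $|\pi(a)|\le2|a|$, so $a$ is not a square and $\pi(a)=r(a)$. Since $d$ is special, it follows that $a'\To r(a)'$. So $a=r(a)'$ is a square, a contradiction.
\end{proof}

\begin{proposition}[$\W{14}$ is not an axiom]\label{w14}
The relation $R$ is single-valued, and $(T,\op)$ satisfies $((y(xx))y)(x(zy))\simeq x$.
\end{proposition}

\begin{proof}
\emph{Step 1: $R$ is single-valued.} Suppose that $(p,q,a)$ and $(p,q,b)$ lie in $R$, where $a\ne b$ and $|a|\ge|b|$. Then $p=my$ is special, and $q$ lies in both $a*v$ and $b*w$ for some $v,w\lto y$. By (F3),
\[
|v|,|w|\ge|\ell(y)|\ge|m|\ge|a|.
\]
So \eqref{basic} excludes both $q=av$ and $q=bw$. Hence $a\To q$, $b\To q$ and $(b,w,q)\in R$.

We cannot have $a=b''$, since that would give $q=b'$. By Lemma~\ref{fourteen}(i), $a=m$ and $m\To b'$. Applying the same lemma to $b',q\in I(m)$ gives $b'\To q'$, so $b=q'$. In particular $m$ is special, and $q''\in I(m)$.

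Put $c=\pi(b)=q'q''$. This word is not a square, and it is inactive by Lemma~\ref{fourteen}(ii), so $c\ne m$. Furthermore,
\begin{equation}\label{notc}
c\notin I(m),\qquad c'\notin I(m),\qquad\text{and $m\lto c$ fails.}
\end{equation}
To see the first two claims, compare with $q''\in I(m)$. Lemma~\ref{fourteen}(i) would make $c$ active, or equal to the square $q'''$, respectively. For the third, note in addition that $m\ne\ell(c)$, and that $r(m)\ne c$ because $r(m)$ is active.

From $(b,w,q)\in R$ we get $w=qs$ with $s\lto c$. As $y$ is longer than $q$, the relation $w\lto y$ means that $s=y$ or $w=\ell(y)$.

Suppose that $s=y$. Then $y\lto c$ and $y\ne\ell(c)$. If $y\To c$, then Lemma~\ref{fourteen}(i), applied to $m,c\in I(y)$, gives $c\To m'$ or $m\To c'$. Both have been excluded. If $r(y)=c$, then $y$ is not a square, since $y\To m\ne c$; thus $\pi(y)=c$. Since $m\in I(p)$, we have $(y,m',m)\in R$. So $m\lto c$ by (F4), contrary to \eqref{notc}.

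Suppose instead that $\ell(y)=qs$. Since $y\To m$, one of $qs=m$, $qs\To m'$ and $qs=r(y)m'$ holds. The first two would make $q''$ or $m'$ a subword of $q$. So $s=m'$. But $m'\lto c$ requires $c=m$ or $m'=q'$, and both are false.

\emph{Step 2: $x\op x=x'$.} If $(x,x,v)\in R$, then $x=vw$ with $w\lto\pi(x)$. Here $\pi(x)$ is $w$ or $xx'$, and either choice contradicts (F3).

\emph{Step 3: if $m\in y*x'$ and $p\in m*y$, then $p\To x$ and $\pi(p)=y$.} This is clear for $p=my$, which is not a square. Otherwise $m\To p$, and $y\in p*w$ for some $w$. If $y\To m$, then $|p|<|m|\le|\ell(y)|$, contrary to \eqref{basic}. So $m=yx'$. Then $p$ is a subword of $y$, and hence $y=pw$.

In particular $p\ne y$, so $m$ is not a square, and $m\To p$ means $y\in x'*p'$. If $x'\To y$, then $m=xx'$ is inactive by Lemma~\ref{fourteen}(ii), a contradiction. Therefore $y=x'p'$. This gives $p=\ell(y)=x'$, so $p\To x$ and $\pi(p)=pp'=y$.

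\emph{Step 4: the law holds.} By Steps 2 and 3, the left factor of the law evaluates to a word $p$ with $p\To x$ and $\pi(p)=y$. We conclude by (F1) and \eqref{ruleR}.
\end{proof}

Propositions~\ref{linear}, \ref{w6}, \ref{five}, \ref{w2} and~\ref{w14} together prove Theorem~\ref{main}.

\section{Conclusions and open problems}

Small changes in a candidate can alter its status. For instance, $\W2$ differs from the axiom $\W4$ in a single letter, as does $\W6$ from $\W8$, and $\W{14}$ from $\W{17}$. We therefore make no conjecture about the four laws that are left.

\begin{problem}
Which of the following laws are single axioms for Boolean algebra?
\begin{align*}
(y(y(xz)))(x(zy))&\simeq x\tag{W5}\\
(y(y(yx)))(x(zy))&\simeq x\tag{W7}\\
(y((xy)y))(x(yz))&\simeq x\tag{W9}\\
((y(xz))y)(x(yz))&\simeq x\tag{W24}
\end{align*}
\end{problem}

For seven of the laws in Theorem~\ref{main}, our models are infinite. This leaves a second question.

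\begin{problem}
Does any of $\W2$, $\W6$, $\W{12}$, $\W{14}$, $\W{15}$, $\W{20}$, $\W{23}$ characterize the Sheffer stroke among finite magmas?
\end{problem}

\end{document}
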